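\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=75pt]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{organization}{Organization}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[Hard Lefschetz property via convex hulls]{Hard Lefschetz property for 6-dimensional Hamiltonian GKM manifolds via convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a closed Hamiltonian GKM $T^2$-manifold of dimension six. Cho and Kim proved the hard Lefschetz property for $(M,\omega)$ when the GKM graph is index increasing. We give a short proof by a convex hull argument. It involves no classification of graphs, and it does not need the index increasing hypothesis.
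\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{secIntro}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$ with a Hamiltonian action of a compact torus $T$. The action is called \emph{GKM} if it has finitely many fixed points and no two weights at the same fixed point are linearly dependent. The orbits of dimension at most one then form a graph, the \emph{GKM graph}, from which Goresky, Kottwitz and MacPherson \cite{GKM} recover the real cohomology ring of $M$. One may therefore hope to see in this graph whether $(M,\omega)$ has the \emph{hard Lefschetz property}, that is, whether multiplication by $[\omega]^{n-l}$ is an isomorphism
\[
H^l(M;\R)\longrightarrow H^{2n-l}(M;\R)\qquad\text{for all }0\le l\le n .
\]
This is a special case of a question of Karshon.

\begin{question}\cite{JHKLM}\label{question}
Does the hard Lefschetz property hold for every closed symplectic manifold carrying a Hamiltonian circle action whose fixed points are isolated?
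\end{question}

A positive answer would make the even Betti numbers unimodal. Luo \cite{Lu} proved unimodality for Hamiltonian GKM manifolds of dimension eight or ten whose moment map is in general position; see \cite{Cho} for circle actions in these dimensions. In dimension six unimodality is automatic, but Question \ref{question} is not, since the action need not preserve any K\"ahler structure \cite{T}.

The work closest to ours is that of Cho and Kim \cite[Theorem 1.3]{CK}. They established the hard Lefschetz property for six-dimensional Hamiltonian GKM $T^2$-manifolds whose graph is \emph{index increasing}. This means that, for some generic component of the moment map, the Morse index increases along every ascending edge. They compute the Hodge--Riemann form in bases of equivariant Thom classes, sort the possible graphs into eight types, and show type by type that the determinant is nonzero. We prove the following statement, which contains theirs.

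\begin{theorem}\label{theorem_main}
Every closed connected six-dimensional symplectic manifold with a Hamiltonian GKM action of $T^2$ has the hard Lefschetz property.
\end{theorem}

The proof has two steps. First, a class in $H^2(M;\R)$ killed by $[\omega]$ gives a lift of the GKM graph from the plane to $\R^3$ in which every vertex is coplanar with its three neighbours. The class is zero if the whole lift lies in a plane. Second, one face of the convex hull shows that the lift does lie in a plane. Apart from linear algebra, we use only the convexity theorem, Kirwan's theorems, and the definition and basic properties of the GKM graph.

The idea of the second step comes from rigidity theory. Connelly \cite{Co} ruled out nonplanar lifts of a stressed convex polygon by confronting the top of their convex hull with an equilibrium of forces. We adapt this to GKM graphs, which may have vertices inside the polygon; his theorem itself is not used. A link between GKM graphs and rigidity matrices was already observed by Luo \cite{Lu}. Our final contradiction excludes a cut consisting of two edges, and related connectivity results appear in \cite{Lu} and \cite{GKZ2}.

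\begin{example}
Theorem \ref{theorem_main} applies to Tolman's manifold \cite{T}, as does the result of \cite{CK}. In an index increasing graph, however, every vertex of index two is joined to the minimum. Hence $b_2\le 3$ and there are at most eight fixed points. Goertsches, Konstantis and Zoller \cite{GKZ1} constructed six-dimensional Hamiltonian GKM manifolds with arbitrarily many fixed points and no invariant K\"ahler structure. Theorem \ref{theorem_main} covers these as well.
\end{example}

\begin{organization}
Section \ref{secGKM} collects the standard facts that we need. In Section \ref{secLefschetz} we deduce Theorem \ref{theorem_main} from Proposition \ref{proposition_affine}, a statement about functions on the graph. That proposition is proved in Section \ref{secProof}.
\end{organization}

\section{Hamiltonian GKM manifolds and their equivariant cohomology}\label{secGKM}

From now on $M$ is as in Theorem \ref{theorem_main}, $T=T^2$, and $\mu:M\to\ft^*$ is a moment map. Cohomology has real coefficients. Fix a basis $x_1,x_2$ of $\ft^*$, write $\mu=\mu_1x_1+\mu_2x_2$, and let $\det$ be the alternating form on $\ft^*$ with $\det(x_1,x_2)=1$.

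\subsection{The GKM graph}
We recall the following from \cite{GZ}. The vertex set of the GKM graph $\Gamma$ is the fixed point set $V$. Each of the three weights $\alpha$ at $v\in V$ belongs to an invariant two-sphere which joins $v$ to another fixed point $u$. This sphere is the oriented edge $(v,u)$, and we write $\alpha(v,u)=\alpha$. We choose signs so that $\mu(u)-\mu(v)$ is a positive multiple of $\alpha(v,u)$; note that $\alpha(u,v)=-\alpha(v,u)$. The circle with Lie algebra $\ker\alpha$ fixes the sphere pointwise, so it has the same normal weights at both poles. Thus
\begin{equation}\label{equation_connection}
\text{the other two weights at $u$ agree modulo $\R\alpha$ with the other two weights at $v$.}
\end{equation}

\subsection{The moment polygon}
\begin{theorem}\cite{At,GS}\label{theorem_convexity}
The fibres of $\mu$ are connected, and $P:=\mu(M)$ is the convex hull of $\mu(V)$. For each $v\in V$, the polygon $P$ coincides near $\mu(v)$ with $\mu(v)+C_v$, where $C_v$ is the convex cone spanned by the weights at $v$.
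\end{theorem}

We speak of \emph{corners} and \emph{sides} of polygons, and of \emph{vertices} and \emph{edges} of $\Gamma$. A vertex $v$ is \emph{interior} if $\mu(v)$ lies in the interior of $P$.

\begin{lemma}\label{lemma_polygon}
Let $v\in V$.
\begin{enumerate}
\item If $v$ is interior, then $\mu(v)$ is a convex combination, with positive coefficients, of the images of its three neighbours.
\item Otherwise $\mu(v)$ is a corner of $P$, and $v$ is the only point over it. Two of the edges at $v$ map onto the two sides of $P$ at this corner.
\end{enumerate}
Moreover, $\Gamma$ is connected.
\end{lemma}

\begin{proof}
If $v$ is interior, then $C_v=\ft^*$. So the three weights satisfy a linear relation with positive coefficients, which gives (1).

Otherwise, since no two weights are opposite, $C_v$ is an angle smaller than $\pi$ bounded by two of them. Hence $\mu(v)$ is a corner. The local normal form $\mu=\mu(v)+\sum_j|z_j|^2\alpha_j$ shows that $v$ is isolated in its fibre, so it is the whole fibre. The edge of a bounding weight runs along a side of $P$ and ends at a vertex that is not interior, hence at the next corner. This gives (2).

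Finally, fix a generic linear function on $\ft^*$. By (1) and (2), every vertex except the one over the highest corner has a higher neighbour. So every vertex is joined to that one by a path.
\end{proof}

We identify each corner of $P$ with the vertex over it.

\subsection{Equivariant cohomology}
We have $H^*(BT)=\R[x_1,x_2]$ and $H^2(BT)=\ft^*$. For $f\in H_T^*(M)$, let $f(v)\in H^*(BT)$ be its restriction to $v\in V$.

\begin{theorem}\cite{Ki}\label{theorem_Kirwan}
The natural map $H_T^*(M)\to H^*(M)$ is surjective, and its kernel is the ideal generated by $x_1$ and $x_2$. A class $f\in H_T^*(M)$ is determined by the values $f(v)$, $v\in V$.
\end{theorem}

If $f\in H^2_T(M)$ and $(v,u)$ is an edge, then $f(u)$ and $f(v)$ agree on $\ker\alpha(v,u)$, because the corresponding circle fixes the sphere. In other words,
\begin{equation}\label{equation_GKM}
\det\big(f(u)-f(v),\,\mu(u)-\mu(v)\big)=0 .
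\end{equation}
The equivariant symplectic form gives a class $w\in H^2_T(M)$ with $w(v)=\mu(v)$ for all $v\in V$, whose image in $H^2(M)$ is a nonzero multiple of $[\omega]$ \cite{AB}.

\section{Locally affine functions and the Lefschetz map}\label{secLefschetz}

\begin{definition}
A function $h:V\to\R$ is \emph{locally affine} if for each $v\in V$ there is an affine function $L_v:\ft^*\to\R$ such that $h=L_v\circ\mu$ at $v$ and at its three neighbours.
\end{definition}

\begin{proposition}\label{proposition_affine}
If $h$ is locally affine, then there is a single affine function $L:\ft^*\to\R$ such that $h=L\circ\mu$ on $V$.
\end{proposition}

We postpone the proof to Section \ref{secProof} and first derive the main theorem.

\begin{proof}[Proof of Theorem \ref{theorem_main}]
A generic component of $\mu$ is a Morse function with even indices, so $H^{\mathrm{odd}}(M)=0$. Also $[\omega]^3\neq0$, and $b_2=b_4$ by Poincar\'e duality. It therefore suffices to show that a class $c\in H^2(M)$ with $c\,[\omega]=0$ is zero.

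By Theorem \ref{theorem_Kirwan}, $c$ has a lift $f\in H_T^2(M)$, and $fw=x_1g_1+x_2g_2$ for some $g_1,g_2\in H_T^2(M)$. At a vertex $v$ this reads
\[
x_1\big(g_1(v)-\mu_1(v)f(v)\big)+x_2\big(g_2(v)-\mu_2(v)f(v)\big)=0 .
\]
Both brackets are linear forms in $x_1,x_2$, so there is a real number $h(v)$ with
\begin{equation}\label{equation_h}
g_1(v)-\mu_1(v)f(v)=h(v)\,x_2,\qquad g_2(v)-\mu_2(v)f(v)=-h(v)\,x_1 .
\end{equation}
Let $(v,u)$ be an edge and put $\delta=\mu(u)-\mu(v)=\delta_1x_1+\delta_2x_2$. Subtract \eqref{equation_h} at $v$ from \eqref{equation_h} at $u$, and apply $\det(\,\cdot\,,\delta)$. By \eqref{equation_GKM}, the terms in $g_i$ cancel and $\det(f(u),\delta)=\det(f(v),\delta)$. What remains is
\[
\delta_i\det(f(v),\delta)=\delta_i\big(h(u)-h(v)\big),\qquad i=1,2 .
\]
Since $\delta\ne0$, we obtain
\begin{equation}\label{equation_slope}
h(u)-h(v)=\det\big(f(v),\,\mu(u)-\mu(v)\big)\qquad\text{for every edge }(v,u).
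\end{equation}

Thus $h$ is locally affine, and $h=L\circ\mu$ by Proposition \ref{proposition_affine}. Write the linear part of $L$ as $\det(f_0,\,\cdot\,)$ with $f_0\in\ft^*$. The weights at any vertex $v$ span $\ft^*$, so \eqref{equation_slope} gives $f(v)=f_0$. By Theorem \ref{theorem_Kirwan}, $f=f_0\in H^2(BT)$, and hence $c=0$.
\end{proof}

\section{Proof of Proposition \ref{proposition_affine}}\label{secProof}

We first attach a force to each edge. Let $(v,u)$ be an edge of weight $\alpha$, and let $\beta,\gamma$ be the other two weights at $v$. Put
\[
\Phi(v,u)=\frac{\alpha}{\det(\alpha,\beta)\det(\alpha,\gamma)}\in\ft^* .
\]
If the edge maps onto a side of $P$, then $\beta$ and $\gamma$ lie on the same side of $\R\alpha$. In that case $\Phi(v,u)$ is a positive multiple of $\mu(u)-\mu(v)$.

\begin{lemma}\label{lemma_balance}
For every $S\subset V$, the sum of $\Phi(v,u)$ over all edges $(v,u)$ with $v\in S$ and $u\notin S$ is zero.
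\end{lemma}

\begin{proof}
The three forces at a vertex add up to zero. Indeed, after clearing denominators this is the identity
\[
\det(\beta,\gamma)\,\alpha+\det(\gamma,\alpha)\,\beta+\det(\alpha,\beta)\,\gamma=0 ,
\]
which holds for any three vectors in a plane. Now sum over the vertices of $S$. The edges with both ends in $S$ cancel in pairs, since $\Phi(u,v)=-\Phi(v,u)$ by \eqref{equation_connection}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition_affine}]
Let $K\subset\ft^*\times\R$ be the convex hull of the points $(\mu(v),h(v))$, $v\in V$. If $v$ is interior, then its point is a convex combination, with positive coefficients, of the points of its neighbours. This follows from Lemma \ref{lemma_polygon}(1), because $h$ is locally affine. Hence all extreme points of $K$ lie over corners of $P$. The projections of the two-dimensional upper faces of $K$ therefore subdivide $P$ along non-crossing diagonals.

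If there is no diagonal, let $F=P$. Otherwise, let $F$ be a polygon of least area that is cut off from $P$ by one of these diagonals. In either case $F$ is the projection of a single upper face. This face lies in the graph of an affine function $L$, and we replace $h$ by $h-L\circ\mu$. Then $h\le0$, the set $Z=h^{-1}(0)$ contains the corners of $F$, and $\mu(Z)\subset F$. We must show that $Z=V$.

Let $S$ be the set of vertices in $Z$ all of whose neighbours lie in $Z$. We make two observations.
\begin{enumerate}
\item[(a)] \emph{Every interior vertex $v\in Z$ lies in $S$.} Indeed, $h(v)=0$ is an average, with positive coefficients, of the values $h(u)\le 0$ at its neighbours.
\item[(b)] \emph{Every $v\in Z$ with two neighbours in $Z$ lies in $S$.} Indeed, by the GKM condition $L_v$ vanishes at three non-collinear points, so $L_v=0$.
\end{enumerate}
If $F=P$, then (a), (b) and Lemma \ref{lemma_polygon}(2) give $S=Z$. Since $\Gamma$ is connected, $Z=V$ and we are done.

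\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\fill[gray!25] (-2,0)--(-1.5,1.1)--(0,1.7)--(1.5,1.1)--(2,0)--cycle;
\draw (-2,0)--(-1.5,1.1)--(0,1.7)--(1.5,1.1)--(2,0)--(1.3,-1.1)--(-1.1,-1.2)--cycle;
\draw[dashed] (-2,0)--(2,0);
\draw[very thick,->] (-1.5,1.1)--(-1.9,0.22);
\draw[very thick,->] (1.5,1.1)--(1.9,0.22);
\foreach \x/\y in {-2/0,-1.5/1.1,0/1.7,1.5/1.1,2/0,1.3/-1.1,-1.1/-1.2}
  \fill (\x,\y) circle (1.6pt);
\node[left] at (-2,0) {$p$};
\node[right] at (2,0) {$q$};
\node[above left] at (-1.5,1.1) {$p'$};
\node[above right] at (1.5,1.1) {$q'$};
\node at (0,0.75) {$F$};
\end{tikzpicture}
\caption{The two forces leaving $S$ cannot cancel.}\label{figure_ear}
\end{figure}

Suppose instead that $F$ is cut off by a diagonal with endpoints $p$ and $q$; see Figure \ref{figure_ear}. Every other corner of $F$ is adjacent to two corners of $F$. So $Z\setminus\{p,q\}\subset S$ by (a) and (b). Of the two neighbours of $p$ along $\partial P$, one is a corner $p'\neq q$ of $F$ and the other lies outside $F$. Thus $p\notin S$, and by (b) the vertex $p'\in S$ is the only neighbour of $p$ in $Z$. Likewise $q\notin S$, and its only neighbour in $Z$ is a corner $q'\in S$, possibly equal to $p'$.

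Consequently the only edges leaving $S$ are $(p',p)$ and $(q',q)$, and Lemma \ref{lemma_balance} gives
\[
\Phi(p',p)+\Phi(q',q)=0 .
\]
Both edges map onto sides of $P$, so the two terms are positive multiples of $\mu(p)-\mu(p')$ and $\mu(q)-\mu(q')$. But an affine function that vanishes on the diagonal and is positive on the rest of $F$ strictly decreases along both of these vectors. This is a contradiction.
\end{proof}

\subsection*{Concluding remark}
The same argument shows that multiplication by $[\omega]$ from $H^2(M)$ to $H^4(M)$ is injective for every closed connected Hamiltonian GKM manifold of dimension $2n\ge6$. Restrict the action to a generic two-dimensional subtorus, which is still GKM. The argument is then unchanged, with $n$ neighbours in place of three, up to the point where $(p',p)$ and $(q',q)$ are the only edges leaving $S$. Choose a linear form $\lambda$ on $\ft^*$ that vanishes on no weight, and replace $\Phi$ by
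\[
\phi(v,u)=\frac{\lambda(\alpha)^{n-3}\,\det\big(\alpha,\mu(v)-\mu(q)\big)}{\prod_{j}\det(\alpha,\beta_j)},
\]
where $\alpha=\alpha(v,u)$ and $\beta_1,\dots,\beta_{n-1}$ are the other weights at $v$. As before, $\phi(u,v)=-\phi(v,u)$. The $n$ values at a vertex add up to zero by Lagrange interpolation, since the numerator is homogeneous of degree $n-2$ in $\alpha$. Hence $\phi(p',p)+\phi(q',q)=0$. The second term vanishes, but the first does not, because the corners $p',p,q$ are not collinear.

\end{document}
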